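\documentclass[11pt, a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.5cm]{geometry}

\title{Contracting automorphisms and quasi-homogeneity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 32S05, 37F99; Secondary 32B10, 14B05.}
\keywords{Contracting automorphisms, quasi-homogeneous singularities, generalized eigenfunctions.}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ideal}{\mathcal{I}}
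\newcommand{\Jdeal}{\mathcal{J}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}

\begin{document}

\begin{abstract}
We give a short proof of Morvan's theorem that a complex analytic singularity with a contracting automorphism is quasi-homogeneous. The uniform boundedness principle, a geometric series and Krull's intersection theorem take the place of stable manifolds, normal forms and compact operators.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:Intro}

A singularity cut out by weighted homogeneous polynomials can be shrunk to its base point by rescaling the coordinates. It is natural to ask whether other singularities can be shrunk by an automorphism. Orlik and Wagreich \cite{OW} showed that a good $\CC^*$-action forces weighted homogeneous equations. Favre and Ruggiero \cite{FR} reached the same conclusion from a single contracting automorphism in the case of normal surfaces. The general case is due to Morvan \cite{Mor}, and our purpose is to prove it more simply.

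\begin{mainthm}[Morvan]\label{thm:A}
A reduced complex singularity $(X,0)$ that has a contracting automorphism is quasi-homogeneous.
\end{mainthm}

Here $X$ has any dimension, and it need not be normal, irreducible, or smooth away from $0$. Reducedness is left implicit in \cite{Mor}, where the proof argues with points and arcs of $X$. It cannot be omitted: being contracting is a condition on points, and example \ref{ex:fat} shows that the statement then fails for a fat point. If contraction is measured on the Zariski cotangent space instead, nilpotents are allowed.

\begin{mainthm}\label{thm:B}
A complex singularity $(X,0)$, reduced or not, is quasi-homogeneous if and only if it has an automorphism whose eigenvalues on the Zariski cotangent space all have modulus less than $1$.
\end{mainthm}

This covers the subspaces of $(\CC^d,0)$ preserved by a contracting automorphism of the ambient space, which are the subject of \cite[Theorem 4.1]{Mor}.

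The proof in \cite{Mor} has two halves. The first uses the stable manifold theorem and an induction along arcs to show that the automorphism extends to a contraction of a minimal ambient space. The second puts the extension in Poincar\'e--Dulac normal form, orders the monomials, and extracts homogeneous generators of the ideal by a double induction and two minimality arguments. Another approach is that of Ornea and Verbitsky \cite{OV1,OV2,OV3}, who treat isolated singularities and normal varieties. They use the Montel and Riesz--Schauder theorems to embed the variety equivariantly in a vector space with a linear contraction. They then show that it is algebraic, and find a $\CC^*$-action in the Zariski closure of the group generated by the contraction.

We study instead the pull-back operator $T$ on the local ring $(A,\mm)$ of $X$, in three steps.
\begin{enumerate}
\item By uniform boundedness, a power of $T$ has norm less than $1$ on bounded functions vanishing at $0$. So the eigenvalues of $T$ on $\mm/\mm^2$ have modulus less than $1$.
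\item For such an eigenvalue $\lambda$ and large $k$, a geometric series shows that $T-\lambda$ maps $\mm^k$ onto itself. So $X$ is embedded by generalized eigenfunctions of $T$.
\item Generalized eigenvectors with distinct eigenvalues are independent. So in this embedding, every homogeneous part of an equation of $X$ is again an equation.
\end{enumerate}
Resonances need no separate treatment, and the generators of the ideal are never examined. Apart from basic properties of analytic local rings, the only fact about singular spaces that we use is that uniform limits of holomorphic functions are holomorphic.

The theorem is not new, and several ingredients are borrowed. Letting $T$ act on bounded holomorphic functions, and embedding $X$ by generalized eigenfunctions, are ideas of Ornea and Verbitsky. An estimate serving the purpose of step (1) was obtained for hypersurfaces by Liu and Zhang \cite[Lemma 4.1]{LZ}, through an extension theorem; see also \cite{MS} for related work on reduced germs. The series in step (2) goes back to Koenigs \cite{Koe}, and is familiar from the study of Schr\"oder's equation (compare \cite{Bri}). Grouping monomials according to the value of $\lambda^\alpha$ is done in \cite{Mor}, and the passage through finite jets in step (3) is the usual way to handle Jordan decompositions in local rings (compare \cite{SW}). Our contribution is the shorter route through these ideas.

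Section \ref{sect:Prel} fixes the definitions and states the textbook results that we need. Step (1) is carried out in section \ref{sect:Eig}. Section \ref{sect:Eq} contains steps (2) and (3) and the proofs of both theorems.

\section{Preliminaries}\label{sect:Prel}

A \emph{singularity} $(X,0)$ is a germ of complex analytic space. We write $A=\OO_{X,0}$ for its local ring and $\mm$ for the maximal ideal of $A$. We write $\OO_d=\CC\{z_1,\dots,z_d\}$, with maximal ideal $\nn$.

\subsection{Contracting automorphisms}

We use the definition of \cite{FR,Mor}.

\begin{definition}[Contracting automorphism]\label{def:contr}
An automorphism $f$ of $(X,0)$ is \emph{contracting} if $0$ has arbitrarily small open neighbourhoods $U$ in $X$ such that $f(U)\Subset U$ and $\bigcap_{n\geq 0}f^n(U)=\{0\}$.
\end{definition}

An automorphism $f$ induces an algebra automorphism $T=f^*$ of $A$, which preserves every power of $\mm$. By the \emph{eigenvalues of $f$} we mean those of $T$ on the Zariski cotangent space $\mm/\mm^2$. They are non-zero, because $T$ is invertible.

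\subsection{Embeddings and holomorphic functions}

Let $x_1,\dots,x_d\in\mm$ induce a basis of $\mm/\mm^2$. It is a standard consequence of the inverse function theorem that $x=(x_1,\dots,x_d)$ embeds $(X,0)$ in $(\CC^d,0)$. In other words, the substitution
\[
\OO_d\longrightarrow A,\qquad G\longmapsto G(x)
\]
is onto. It therefore maps $\nn^k$ onto $\mm^k$ for every $k$. Its kernel is the \emph{ideal of the embedding}.

Besides the uniform boundedness principle, we quote two classical theorems.

\begin{thm}[{Weierstrass theorem on reduced spaces, \cite[Chapter V, \S B]{GR}}]\label{thm:W}
On a reduced complex space, a uniform limit of holomorphic functions is holomorphic.
\end{thm}

\begin{thm}[{Krull, \cite[Corollary 10.19]{AM}}]\label{thm:K}
If $\Jdeal$ is an ideal in a Noetherian local ring with maximal ideal $\mathfrak{r}$, then $\bigcap_k(\Jdeal+\mathfrak{r}^k)=\Jdeal$.
\end{thm}

\subsection{Quasi-homogeneous singularities}

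\begin{definition}[Quasi-homogeneous singularity]\label{def:qh}
Given positive integers $n=(n_1,\dots,n_d)$, a polynomial is \emph{weighted homogeneous} for the weights $n$ if $n\cdot\alpha$ takes the same value on all of its monomials $z^\alpha$. A singularity is \emph{quasi-homogeneous} if the ideal of some embedding in some $(\CC^d,0)$ is generated by polynomials that are weighted homogeneous for one common choice of weights.
\end{definition}

\section{Eigenvalues of a contracting automorphism}\label{sect:Eig}

This section turns the topological hypothesis into a linear one. It is the only part of the proof where $X$ has to be reduced.

\begin{prop}\label{prop:eig}
If $f$ is a contracting automorphism of a reduced singularity $(X,0)$, then every eigenvalue of $f$ has modulus less than $1$.
\end{prop}

\begin{proof}
Realize $X$ in some $\CC^N$, and take a bounded $U$ as in definition \ref{def:contr}. Let $K$ be the closure of $f(U)$ in $U$. The compact sets $f^n(K)$ decrease to $\{0\}$ and $f^{n+1}(U)\subset f^n(K)$, so
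\[
\varepsilon_n:=\sup_{p\in U}\|f^n(p)\|\longrightarrow 0 .
\]

Let $B$ be the space of bounded holomorphic functions on $U$ that vanish at $0$, with the sup norm. It is a Banach space by theorem \ref{thm:W}, and $Tg=g\circ f$ acts on it. For each $g\in B$, the quotient $g(p)/\|p\|$ is bounded on $U\setminus\{0\}$: indeed $g$ is bounded, and near $0$ it is the restriction of a holomorphic function on $(\CC^N,0)$ that vanishes at $0$. The uniform boundedness principle, applied to the functionals $g\mapsto g(p)/\|p\|$, gives a constant $C$ such that
\[
|g(p)|\leq C\,\|g\|_\infty\,\|p\|\qquad\text{for all } g\in B,\ p\in U.
\]
Hence $\|T^n\|\leq C\varepsilon_n$, and we can fix $n$ with $\|T^n\|<1$.

If $|\lambda|\geq 1$, then $\lambda^n-T^n$ is invertible on $B$. The natural map $B\to\mm/\mm^2$ commutes with $T$, and it is onto because $B$ contains the coordinate functions. So $\lambda^n-T^n$ is onto on the finite-dimensional space $\mm/\mm^2$, hence injective there. Thus $\lambda$ is not an eigenvalue of $f$.
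\end{proof}

\section{Equations of the singularity}\label{sect:Eq}

From now on $(X,0)$ may be non-reduced, and $f$ is an automorphism whose eigenvalues have modulus less than $1$. We show that $(X,0)$ is quasi-homogeneous. Let $d=\dim\mm/\mm^2$; we may assume $d\geq1$, as otherwise $A=\CC$. For $\mu\in\CC$, denote by
\[
A_\mu=\{a\in A : (T-\mu)^r a=0 \text{ for some } r\}
\]
the generalized eigenspace of $T$.

\subsection{Choice of coordinates}

\begin{prop}\label{prop:coord}
There are eigenvalues $\lambda_1,\dots,\lambda_d$ of $f$ and elements $x_i\in\mm\cap A_{\lambda_i}$ that induce a basis of $\mm/\mm^2$.
\end{prop}

\begin{proof}
Take any $y_1,\dots,y_d\in\mm$ inducing a basis of $\mm/\mm^2$, and write $Ty_i=F_i(y)$ with $F_i\in\nn$. Then $T(G(y))=(G\circ F)(y)$ for all $G\in\OO_d$, and $D_0F$ has the same eigenvalues as $f$. So for a suitable norm on $\CC^d$ and some $0<c<1$, we have $\|F(z)\|\leq c\|z\|$ near $0$. Fix $k\geq2$ such that $c^k<|\lambda|$ for every eigenvalue $\lambda$ of $f$.

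Let $\lambda$ be such an eigenvalue and let $G\in\nn^k$. On a small ball we have $|G(F^j(z))|\leq Mc^{jk}\|z\|^k$, with $M$ independent of $j$. The series
\[
H=-\sum_{j\geq0}\lambda^{-j-1}\,G\circ F^j
\]
therefore converges uniformly on this ball, and its sum is $O(\|z\|^k)$. Thus $H\in\nn^k$, and $H\circ F-\lambda H=G$. Substituting $y$, we get
\begin{equation}\label{eq:onto}
(T-\lambda)\,\mm^k=\mm^k .
\end{equation}

The finite-dimensional space $\mm/\mm^k$ is spanned by generalized eigenvectors of $T$. So there are $u_1,\dots,u_d\in\mm$, inducing a basis of $\mm/\mm^2$, such that $(T-\lambda_i)^ru_i\in\mm^k$ for some $\lambda_i\in\CC$ and some $r$. Reduction modulo $\mm^2$ shows that $\lambda_i$ is an eigenvalue of $f$. By \eqref{eq:onto}, there is $v_i\in\mm^k$ with $(T-\lambda_i)^rv_i=(T-\lambda_i)^ru_i$. Take $x_i=u_i-v_i$.
\end{proof}

\subsection{Homogeneous parts}

Let $\Ideal\subset\OO_d$ be the ideal of the embedding $x=(x_1,\dots,x_d)$, and write $\lambda^\alpha=\lambda_1^{\alpha_1}\cdots\lambda_d^{\alpha_d}$. For $G=\sum_\alpha c_\alpha z^\alpha\in\OO_d$ and $\mu\in\CC^*$, set
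\[
G_\mu=\sum_{\lambda^\alpha=\mu}c_\alpha z^\alpha .
\]
This is a polynomial, since $\lambda^\alpha\to0$ as $|\alpha|\to\infty$.

\begin{prop}\label{prop:gen}
The polynomials $G_\mu$, for $G\in\Ideal$ and $\mu\in\CC^*$, generate $\Ideal$.
\end{prop}

\begin{proof}
First, $A_\mu A_\nu\subset A_{\mu\nu}$. Indeed, if $(T-\mu)^pa=(T-\nu)^qb=0$, then $ab\in A_{\mu\nu}$ by induction on $p+q$, using the identity
\[
(T-\mu\nu)(ab)=\big((T-\mu)a\big)\,Tb+\mu a\,\big((T-\nu)b\big).
\]
It follows that $x^\alpha\in A_{\lambda^\alpha}$, and so $G_\mu(x)\in A_\mu$.

Let $G\in\Ideal$ and $k\geq1$. With $S$ the finite set $\{\lambda^\alpha:|\alpha|<k\}$, we have
\begin{equation}\label{eq:jet}
G-\sum_{\mu\in S}G_\mu\in\nn^k,\qquad\text{and}\qquad G_\mu\in\nn^k\ \text{ for }\mu\notin S.
\end{equation}
As $G(x)=0$, the sum $\sum_{\mu\in S}G_\mu(x)$ vanishes in $A/\mm^k$. Its terms lie in distinct generalized eigenspaces of $T$ on $A/\mm^k$, so each of them vanishes. Thus $G_\mu(x)\in\mm^k$ for all $\mu$ and all $k$. By theorem \ref{thm:K}, $G_\mu(x)=0$, that is, $G_\mu\in\Ideal$.

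The ideal $\Jdeal$ generated by these polynomials is therefore contained in $\Ideal$. By \eqref{eq:jet}, $\Ideal\subset\Jdeal+\nn^k$ for all $k$, and theorem \ref{thm:K} gives $\Ideal=\Jdeal$.
\end{proof}

\subsection{Integer weights}

\begin{lem}\label{lem:weights}
There are positive integers $n=(n_1,\dots,n_d)$ such that $\lambda^\alpha=\lambda^\beta$ implies $n\cdot\alpha=n\cdot\beta$, for all $\alpha,\beta\in\NN^d$.
\end{lem}

\begin{proof}
Let $V\subset\RR^d$ be the subspace defined by the equations $w\cdot(\alpha-\beta)=0$, for all pairs with $\lambda^\alpha=\lambda^\beta$. These equations have integer coefficients, so rational points are dense in $V$. The point $(-\log|\lambda_i|)_i$ lies in $V$ and has positive coordinates. Take a nearby rational point of $V$ and clear denominators.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:B}]
Suppose that the eigenvalues of $f$ have modulus less than $1$, and embed $X$ by proposition \ref{prop:coord}. The ideal of this embedding is generated by polynomials $G_\mu$ (proposition \ref{prop:gen}), and all of them are weighted homogeneous for the weights of lemma \ref{lem:weights}.

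Conversely, an ideal generated by weighted homogeneous polynomials with weights $n$ is preserved by $z\mapsto(2^{-n_1}z_1,\dots,2^{-n_d}z_d)$. The eigenvalues of the induced automorphism are among the $2^{-n_i}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:A}]
Combine proposition \ref{prop:eig} with theorem \ref{thm:B}.
\end{proof}

\subsection{Non-reduced singularities}

The following example is not used above. It shows that, in the presence of nilpotents, definition \ref{def:contr} has to be replaced by the hypothesis of theorem \ref{thm:B}. It is the Milnor algebra of a function that is not quasi-homogeneous (compare \cite{Sai}).

\begin{ex}\label{ex:fat}
Let $g=s^5+t^5+s^2t^2$, and let $X$ be the germ with local ring $A=\CC\{s,t\}/(g_s,g_t)$, where $g_s=5s^4+2st^2$ and $g_t=5t^4+2s^2t$. The origin is an isolated critical point of $g$, so $X$ has a single point, and the identity satisfies definition \ref{def:contr}.

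If $X$ were quasi-homogeneous, the Euler field $\sum n_iz_i\,\partial/\partial z_i$ would induce a derivation $D$ of $A$. The finite-dimensional space $\mm$ would be spanned by eigenvectors of $D$ with positive eigenvalues, so $D$ would be injective on $\mm$. But $Dg=g_s\,Ds+g_t\,Dt=0$ in $A$, while $g\in\mm$ is non-zero. Indeed, the linear form $\sum h_{ij}s^it^j\mapsto 5h_{22}-2h_{50}-2h_{05}$ vanishes on the ideal $(g_s,g_t)$ and takes the value $1$ on $g$.
\end{ex}

\end{document}
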